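\documentclass[]{article}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=3.0cm]{geometry}
\usepackage{framed}
\usepackage[font={footnotesize}]{caption}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theor}[defn]{Theorem}
\newtheorem{pro}[defn]{Proposition}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{coro}[defn]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\num}[1]{\overline{#1}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\RCF}{\mathsf{RCF}}

\title{Kreisel's conjecture with the identity schema}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kreisel's conjecture says that if all numerical instances of a formula have proofs with a bounded number of lines, then its universal closure is provable. The usual method for proving cases of it breaks down when equality is governed by the identity schema $s=t\rightarrow(A(s)\rightarrow A(t))$. We prove the conjecture, with this schema unrestricted, for all finitely axiomatized arithmetics extending $\PA^-$, and for Peano arithmetic when the terms in induction formulas have bounded depth. We also settle Kraj\'{\i}\v{c}ek's problem on real closed fields, in the language of ordered rings, for the calculus with the identity schema. The answer is positive for the Artin--Schreier axioms and negative for the completeness schema. Peano arithmetic with both induction and identity unrestricted remains open.
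\end{abstract}

\section{Introduction}

A short proof about a very large number has no room to inspect that number, so one expects it to prove something general. Kreisel's conjecture \cite[Problem 34]{Friedman} makes this precise: if there is a $k$ such that Peano arithmetic proves each $\varphi(\num n)$ in at most $k$ lines, then it proves $\forall x\varphi(x)$. The statement is sensitive to the choice of axioms. Parikh proved it when addition and multiplication are relation symbols \cite{Parikh}. With function symbols, it was proved by Miyatake under a bound on the number of occurrences of bound variables and certain terms in each axiom \cite{Miyatake}, by Kraj\'{\i}\v{c}ek and Pudl\'ak for finitely axiomatized theories \cite{KP}, by Baaz and Pudl\'ak for the least number principle for existential formulas \cite{BP}, and by Hrube\v{s} for the full least number principle \cite{Hrubes09}.

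The standard method is unification. One shows that the terms of a short proof can be replaced by most general ones, and that these are shallow. This works when equality is given by finitely many axioms. It does not work with the \emph{identity schema}, which replaces any number of occurrences of a term, at any depth, in a single line. Yukami showed that this schema gives proofs of bounded length that depend essentially on deep terms \cite{Yukami}; see also \cite[Section 5]{MM}. Hrube\v{s} showed that with both the identity schema and the induction schema the conjecture fails in several theories very close to Peano arithmetic, for instance once subtraction is added \cite{Hrubes07}. We know of no positive result that admits the unrestricted identity schema together with a binary function symbol.

Kraj\'{\i}\v{c}ek asked the same question for real closed fields and the numerals $1+\dots+1$ \cite{CK}. Baaz and Zach answered it positively for the Artin--Schreier axioms and for the completeness schemata, with the ordinary equality axioms \cite{BZ}. They answered it negatively in the presence of a schema of extensionality, which replaces a term $s(x)$ by an everywhere equal term at many different arguments at once. The identity schema lies between these two treatments of equality.

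In this paper we prove a generalization theorem that allows the identity schema with no restriction. It applies to theories whose function symbols denote polynomials in characteristic zero, and whose \emph{non-logical} schemata are used only with terms of bounded depth. We do not try to simplify the terms of the given proof. We assign values to them, incorrectly, in a way that the proof cannot detect. The theorem gives Kreisel's conjecture for a wide class of arithmetics, and a positive answer to Kraj\'{\i}\v{c}ek's question for the Artin--Schreier axioms. We also show that two of its hypotheses are needed. In particular, the positive answer of Baaz and Zach for the completeness schema turns negative when the identity schema is added. We do not decide the conjecture for Peano arithmetic with both schemata unrestricted, the system $\PA_I$ of \cite{Hrubes09}.

\section{Language and axiom system}

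\begin{defn}[Language]
A language is finite. It contains $=$, $0$, $+$, and at least one of the constant $1$ and the successor symbol $S$. It may contain other function and relation symbols. The logical operators are $\neg,\rightarrow,\forall$. The \emph{depth} of a term is the greatest nesting of function symbols in it, variables and constants having depth $0$. The \emph{height} of a formula is the greatest nesting of logical operators in it.
\end{defn}

We fix one of the usual systems of numerals, with $\num 0$ being $0$. Either $\num{n+1}$ is $S\num n$, or $\num 1$ is $1$ and $\num{n+1}$ is $s(\num n)$ for $n\geq1$, where $s(x)$ is $x+1$ throughout or $1+x$ throughout.

\begin{defn}[Calculus]
The logical axioms and rules are shown in Figure~\ref{calculus}. Substituted terms must be free for the variable they replace. We write $T\vdash_k A$ if $A$ has a proof from the axioms of $T$ with at most $k$ lines.
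\begin{framed}
\begin{tabular}{l l}
\textbf{A1} & A complete finite set of propositional schemata\\[0.1cm]
\textbf{A2} & $\forall xA\rightarrow A[t/x]$\\[0.1cm]
\textbf{A3} & $\forall x(B\rightarrow A)\rightarrow(B\rightarrow\forall xA)$, where $x$ is not free in $B$\\[0.1cm]
\textbf{E1} & $t=t$\\[0.1cm]
\textbf{E2} (\emph{Identity schema}) & $s=t\rightarrow(A[s/x]\rightarrow A[t/x])$\\[0.1cm]
\textbf{R1} & From $A$ and $A\rightarrow B$ infer $B$\\[0.1cm]
\textbf{R2} & From $A$ infer $\forall xA$
\end{tabular}
\end{framed}
\captionof{figure}{Logical axioms and rules.\protect\label{calculus}}
\end{defn}

No bound is ever placed on the terms or formulas in these axioms. Our positive results carry over to any calculus whose axioms and rules have derivations of bounded length in this one. An example is the calculus with the usual equality axioms and the schema $x=y\rightarrow t(x)=t(y)$.

A \emph{schema} is a formula that may contain expressions $P(t_1,\dots,t_m)$, where $P$ is a formula letter. Its instances are obtained by substituting formulas for the letters without clash of variables. Parameters are left free.

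\begin{defn}[Tame theory]\label{tame}
A set of axioms $T$ is \emph{tame} if there is a number $e$ such that each axiom is of one of two kinds.
\begin{enumerate}[(a)]
\item It is an instance of one of finitely many schemata, and all terms in the substituted formulas have depth at most $e$. All such instances belong to $T$.
\item It is a sentence $\forall x_1\dots\forall x_dB$ with $B$ of height at most $e$. For each $d\geq0$ there are only finitely many axioms of this kind.
\end{enumerate}
\end{defn}

Every finite set of sentences is tame. Clause (b) is there to cover axioms such as those for roots of polynomials of odd degree.

\begin{defn}[Polynomial structure]
A structure $\M$ with universe $M$ is \emph{polynomial} if there is an integral domain $D$ of characteristic $0$ with $\N\subseteq M\subseteq D$, in which $0,1,S,+$ have their usual meanings and every function symbol is interpreted by a polynomial over $D$. The relation symbols may be interpreted in any way.
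\end{defn}

\section{From Proofs To Herbrand Sets}

In this section we fix a tame $T$, a formula $\varphi(x)$ with no other free variables, and a number $k$. \emph{Bounded} means bounded in terms of these data, independently of $n$. The material is an adaptation of standard arguments \cite{Parikh,Krajicek,KP}.

\begin{lemma}[Truncation]\label{truncation}
There is a finite set $T_0$ of consequences of $T$ with the following property. If $T\vdash_k\varphi(\num n)$, then $\varphi(\num n)$ has a proof with a bounded number of lines, all of bounded height, in which every non-logical axiom is a member of $T_0$ up to renaming of variables, and \textbf{E2} is used only with atomic $A$.
\end{lemma}

\begin{proof}
For a finite $H\subseteq\N$ containing $0$, define $A^H$ recursively. If the height of $A$ is not in $H$, then $A^H$ is $0=0$. Otherwise $A^H$ is $A$ for atomic $A$, and $(\cdot)^H$ commutes with the outermost operator for other $A$. This operation commutes with substitution of terms and creates no free variables. Heights strictly decrease along each branch of a formula, so $A^H$ has height at most $|H|$.

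Take a proof of $\varphi(\num n)$ with at most $k$ lines. Each logical axiom, axiom of kind (a), and rule application matches a pattern that displays a bounded number of logical operators. Put into $H$ the heights of the subformulas headed by these displayed operators. Also put in all numbers up to the larger of $e$ and the height of $\varphi$. Then $|H|$ is bounded.

Replace each line $A$ by $A^H$. All the patterns are still matched, and the last line is unchanged. An axiom of kind (a) becomes an instance whose substituted formulas have bounded height and terms of depth at most $e$. Up to renaming there are finitely many of these. An axiom of kind (b) is either unchanged, and then $d\leq|H|$, or becomes $\forall x_1\dots\forall x_j(0=0)$ with $j\leq|H|$. This gives $T_0$.

Finally, an instance of \textbf{E2} of bounded height has a derivation of bounded length and height from \textbf{E1} and atomic instances of \textbf{E2}. This follows by induction on $A$, using symmetry of equality for $\neg$ and $\rightarrow$, and \textbf{R2} for $\forall$.
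\end{proof}

Take Skolem normal forms $\forall\vec z\,\theta$ of the universal closures of the members of $T_0$, and let $\Theta$ be the finite set of their matrices. Let $\forall\vec z\,\psi(x,\vec z)$ be a Skolem normal form of $\neg\varphi(x)$. All the Skolem symbols are new, and their arguments are variables. Every model of $T$ has a \emph{Skolem expansion}, in which the sentences $\forall\vec z\,\theta$ and $\forall x(\neg\varphi(x)\rightarrow\forall\vec z\,\psi)$ are true.

\begin{pro}[Herbrand set]\label{herbrand}
If $T\vdash_k\varphi(\num n)$, there is a propositionally unsatisfiable set $\Delta$ of bounded cardinality, each member of which is one of the following.
\begin{enumerate}
\item A substitution instance of a member of $\Theta$, or of $\psi(\num n,\vec z)$.
\item A formula $t=t$.
\item A formula $s=t\rightarrow(B[s/x]\rightarrow B[t/x])$, where $B$ is atomic and $x$ does not occur in $B$ within the scope of a Skolem symbol.
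\end{enumerate}
\end{pro}

\begin{proof}
Start with the proof from Lemma~\ref{truncation}. Quantify each of its equality axioms universally, over those variables to which the proof applies \textbf{R2}. Let $\Gamma$ consist of these formulas, the sentences $\forall\vec z\,\theta$, and $\forall\vec z\,\psi(\num n,\vec z)$. A formula follows from its Skolem normal form by a fixed proof without equality. Hence the sequent $\Gamma\Rightarrow$ has a proof in Gentzen's $\mathsf{LK}$, without equality, with a bounded number of inferences and with cut formulas of bounded height.

We use the following form of cut elimination \cite[Section 2.4]{Buss}. An $\mathsf{LK}$ proof can be made cut-free with a number of logical inferences that is bounded in terms of the original number of inferences and the heights of the cut formulas alone. All members of $\Gamma$ are universal, so the quantifier-free instances of them used in the cut-free proof form a propositionally unsatisfiable set of bounded cardinality. The original equality axioms contain no Skolem symbols. If $x$ is first renamed to a new variable, their instances therefore have the forms 2 and 3.
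\end{proof}

\section{Valuations}

Suppose $\varphi(c)$ fails in a model of $T$. We would like to make all of $\Delta$ true by pretending that $\num n$ denotes $c$. Somewhere inside $\num n$ we must then add $1$ incorrectly. There is room for this, since the instances in item 1 examine only a bounded number of operations. But item 3 can copy the error into other terms. Those terms may in turn compute the location of the error, and pass it to a Skolem function or to an axiom that checks it. So we shall allow errors in all deep terms, and keep track of the few places where they are forbidden.

In this section and the next, $\M$ is a Skolem expansion of a polynomial structure, lying in the domain $D$. We write $f$ both for an original function symbol and for a fixed polynomial interpreting it.

\begin{defn}[Closed sets and congruences]
An \emph{atom} is a variable, a constant, or a term that begins with a Skolem symbol. All other terms are \emph{compound}. A finite set $U$ of terms is \emph{closed} if it contains the arguments of its compound members. An equivalence relation on $U$ is a \emph{congruence} if it relates compound terms $f(u_1,\dots,u_m)$ and $f(u'_1,\dots,u'_m)$ of $U$ whenever it relates each $u_i$ to $u'_i$.
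\end{defn}

\begin{defn}[Valuations and demands]
A \emph{valuation} on a closed set $U$ is any map $v\colon U\to M$. Its \emph{error} at a compound term $u=f(u_1,\dots,u_m)$ is
\[
\delta_v(u)=v(u)-f(v(u_1),\dots,v(u_m))\in D\;.
\]
A \emph{demand of size $K$} on $U$ is a pair $(N,X)$ of subsets of $U$, each with at most $K$ members, where $X$ consists of compound terms. The valuation $v$ \emph{meets} the demand if both of the following hold.
\begin{enumerate}
\item $\delta_v(u)=0$ for all $u\in X$.
\item $v$ is constant on the classes of the least congruence on $U$ that relates all $p,q\in N$ with $v(p)=v(q)$.
\end{enumerate}
\end{defn}

On a numeral alone, demands are easy to meet.

\begin{lemma}[Numerals]\label{numerals}
Let $n\geq3K+3$ and $d\in M$. Every demand $(N,X)$ of size $K$ on the set of subterms of $\num n$ is met by a valuation with $v(\num n)=d+K$ that gives the constant occurring in $\num n$ its true value.
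\end{lemma}

\begin{proof}
Choose $r\in\{0,\dots,K\}$ with $\num{n-r}\notin X$. Choose $j\in\{1,\dots,2K+1\}$ with $\num{j+1}\notin X$ and $j\notin\{d,d+1,\dots,d+K-1\}$. Then $j+1<n-r$. Choose $Q\in\N$ so that none of $Q+1,\dots,Q+n$ is among $d,\dots,d+K$. Put
\[
v(\num i)=\begin{cases} i & \text{if } i\leq j,\\ Q+i & \text{if } j<i<n-r,\\ d+(K-n+i) & \text{if } n-r\leq i\leq n.\end{cases}
\]
Errors can occur only at $\num{j+1}$ and $\num{n-r}$, and these are not in $X$. Among the numerals below $\num n$, the value $j$ is taken only by $\num j$, and the value $Q+n-r-1$ only by $\num{n-r-1}$. So if $i,i'<n$ are distinct and $v(\num i)=v(\num{i'})$, then there is no error at $\num{i+1}$ or $\num{i'+1}$, and these two terms have the same value. Hence having the same value is itself a congruence, and condition 2 follows.
\end{proof}

\section{Extending Valuations}

This section contains the main step. We must extend a valuation from a closed set $A$ to a larger one $U$. The values of the new atoms will come from Skolem functions, so we have no control over them, and they may depend on the values already chosen. Whatever we need from $A$ must therefore be requested in advance.

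The new errors will be treated as indeterminates, which makes the values polynomials. When two members of $N$ receive the same polynomial, congruence forces us to identify some of the errors. This is only a substitution, so every equation that held before still holds. That is where polynomial operations are needed. The identifications are steps of the familiar congruence closure procedure \cite{NO}. There may be very many of them, but we shall see that only a few require anything of $A$.

Throughout the section, $A\subseteq U$ are closed sets and $(N,X)$ is a demand of size $K\geq2$ on $U$.

\begin{defn}[States and runs]
A \emph{state} consists of two partitions of $U$, into \emph{cells} and into \emph{classes}, with each cell contained in a class. We write $u\sim u'$ if $u$ and $u'$ are in the same class. In the initial state all cells and classes are singletons. There are two kinds of move.
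\begin{itemize}
\item A \emph{link} applies to compound terms $f(u_1,\dots,u_m)$ and $f(u'_1,\dots,u'_m)$ that lie in different cells and have $u_i\sim u'_i$ for all $i$. It merges their cells, and also their classes.
\item A \emph{guess} applies to $p,q\in N$ with $p\not\sim q$, and is allowed only when no link is possible. It merges their classes.
\end{itemize}
Fix an ordering of $U\times U$, and require that the first possible link is always the one made. A \emph{run} is a sequence of moves from the initial state to a state in which no link is possible.
\end{defn}

Runs are purely syntactic. A run has fewer than $K$ guesses and is determined by them, so there are at most $K^{2K}$ runs. At every stage, distinct members of a cell are compound terms with the same function symbol and $\sim$-related arguments. At the end of a run, $\sim$ is a congruence.

\begin{defn}[Records]\label{records}
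A cell or class is \emph{low} if it meets $A$, and \emph{high} otherwise. During a run we make records as follows.
\begin{enumerate}
\item When a move merges two distinct low classes, and is not a link between two low cells, we record a pair of members of $A$, one from each class.
\item When a link merges a high cell that meets $X$ with a low cell, we record a member of $A$ from the low cell.
\end{enumerate}
Let $N'$ be the set of terms in the pairs recorded in all runs. Let $X'$ consist of $X\cap A$ and the single terms recorded in all runs.
\end{defn}

\begin{lemma}[Few records]\label{few}
$(N',X')$ is a demand on $A$ of size $2K^{2K+1}$.
\end{lemma}

\begin{proof}
It is enough to show that a run makes at most $K$ records of each kind. This is clear for the second kind, since a member of $X$ passes from a high cell to a low one at most once.

For the first kind, let $\chi$ be the number of high cells minus the number of high classes. A high class is a union of high cells, so $\chi\geq0$, and initially $\chi=0$. Let $\rho$ be the number of pairs recorded so far. We follow $\chi+\rho$.

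A guess that merges two low classes raises $\rho$ by $1$ and leaves $\chi$ alone. Any other guess raises $\chi$ by $1$ and leaves $\rho$ alone. A link between two low cells changes neither number. Any other link lowers the number of high cells by $1$. If it merges two distinct classes that are not both low, it also lowers the number of high classes by $1$, and $\chi$ and $\rho$ are unchanged. Otherwise $\chi$ falls by $1$ and $\rho$ rises by at most $1$.

Thus $\chi+\rho$ never exceeds the number of guesses, and $\rho\leq K$.
\end{proof}

Now let $v$ be a valuation on $A$ that meets $(N',X')$, and let values in $M$ be given for the atoms of $U\setminus A$. Write $\equiv$ for the least congruence on $A$ that relates all $a,a'\in N'$ with $v(a)=v(a')$. Then $v$ is constant on $\equiv$-classes.

Consider a state in a run, and suppose that it satisfies the following condition.
\begin{enumerate}[(i)]
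\item If $a,a'\in A$ and $a\sim a'$, then $a\equiv a'$.
\end{enumerate}
Two members of $A$ in the same cell then have equal values and equal argument values, and so equal errors. We can therefore give each cell $C$ of compound terms a \emph{weight}. If $C$ is low, its weight is the common error of its members in $A$. If $C$ is high and meets $X$, its weight is $0$. Otherwise its weight is an indeterminate $z_C$.

Define a polynomial $P(u)$ over $D$ for each $u\in U$. For an atom it is the given value. For compound terms put
\[
P(f(u_1,\dots,u_m))=f(P(u_1),\dots,P(u_m))+\text{the weight of the cell of }f(u_1,\dots,u_m)\;.
\]
By induction, $P(a)$ is the constant $v(a)$ for every $a\in A$.

\begin{defn}[Good state]
A state is \emph{good} if it satisfies (i) and also the following.
\begin{enumerate}[(i)]\setcounter{enumi}{1}
\item Every low cell that meets $X$ has weight $0$.
\item If $u\sim u'$, then $P(u)=P(u')$.
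\end{enumerate}
\end{defn}

The initial state is good, because $X\cap A\subseteq X'$.

\begin{lemma}[Preservation]\label{preservation}
In a run, a link takes a good state to a good state. So does a guess $p,q$ for which $P(p)=P(q)$.
\end{lemma}

\begin{proof}
Suppose first that the move is such a guess. The cells and the polynomials do not change, so (ii) and (iii) persist. Condition (i) is in question only if two low classes are merged. In that case a pair $a,a'$ is recorded, and $v(a)=P(p)=P(q)=v(a')$. Since $a,a'\in N'$, we have $a\equiv a'$, and (i) persists.

Next suppose the move links $u$ and $u'$, whose cells $C$ and $C'$ have weights $\omega$ and $\omega'$. By (iii), corresponding arguments of $u$ and $u'$ have the same polynomials, so
\begin{equation}\label{difference}
P(u)-P(u')=\omega-\omega'\;.
\end{equation}

Assume both cells are low, and choose $a\in C\cap A$ and $a'\in C'\cap A$. These terms have the same function symbol, and their arguments are $\sim$-related members of $A$. By (i) the arguments are $\equiv$-related, and so $a\equiv a'$. Hence (i) persists and $\omega=\omega'$. No polynomial changes, and (ii) and (iii) persist by (\ref{difference}).

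Assume instead that at least one cell is high. Then the members of $A$ in the merged cell all come from one of the old cells, so the new weights and polynomials are defined. There are two possibilities.
\begin{itemize}
\item One of the two weights is an indeterminate, say $\omega=z_C$. The merged cell then has weight $\omega'$, up to the name of an indeterminate. The new polynomials arise from the old ones by substituting $\omega'$ for $z_C$.
\item Neither weight is an indeterminate. Then one cell, say $C$, is high and meets $X$, so $\omega=0$. If $C'$ is high, it also meets $X$ and $\omega'=0$. If $C'$ is low, a member of $C'\cap A$ is recorded and belongs to $X'$, so again $\omega'=0$. No polynomial changes.
\end{itemize}
In both cases (ii) persists, and all old equations between the polynomials remain true. By (\ref{difference}), $u$ and $u'$ now have the same polynomial, so (iii) persists. Finally, if two distinct low classes were merged, a pair $a,a'$ was recorded. By the new (iii), $v(a)=v(a')$. Thus $a\equiv a'$, and (i) persists.
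\end{proof}

\begin{pro}[Extension]\label{extension}
Let $A\subseteq U$ be closed. For every demand of size $K\geq2$ on $U$ there is a demand of size $2K^{2K+1}$ on $A$ with the following property. Any valuation on $A$ that meets the second demand, together with any choice of values in $M$ for the atoms of $U\setminus A$, extends to a valuation on $U$ that meets the first.
\end{pro}

\begin{proof}
We use the demand $(N',X')$ of Definition~\ref{records}. Starting from the initial state, make links as long as possible. If there are then $p,q\in N$ with $p\not\sim q$ and $P(p)=P(q)$, make that guess and repeat. This produces a run. By Lemma~\ref{preservation} its last state is good. In that state $\sim$ is a congruence, and members of $N$ in different classes have different polynomials.

Since $D$ is an integral domain containing $\N$, we can substitute natural numbers for the indeterminates so that these finitely many different polynomials take different values. Let $v(u)$ be the resulting value of $P(u)$. This extends the given values.

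All values lie in $M$, by induction on terms. A term in a low cell has the value of a member of $A$, by (iii). A compound term in a high cell has value $f(v(u_1),\dots,v(u_m))$ plus a natural number.

The error at a compound term is the value of the weight of its cell, and this is $0$ on $X$. Members of $N$ with equal values are related by $\sim$. By (iii), $v$ is constant on the classes of the congruence $\sim$. So $v$ meets $(N,X)$.
\end{proof}

\section{The Generalization Theorem}

\begin{theor}[Generalization]\label{main}
Let $T$ be tame, let $\varphi(x)$ be a formula with no other free variables, and let $k\in\N$. There is a number $K$ such that, if $T\vdash_k\varphi(\num n)$ for at least one $n\geq3K+3$, then $\forall x\,\varphi(x+\num K)$ is true in every polynomial model of $T$.
\end{theor}

\begin{proof}
Suppose $T\vdash_k\varphi(\num n)$, and take $\Delta$ from Proposition~\ref{herbrand}. Write each member of the first kind as $\theta\sigma$, where $\theta\in\Theta\cup\{\psi\}$ and $\sigma$ is a substitution, with $x\sigma=\num n$ when $\theta$ is $\psi$. Call the terms $u\sigma$, for $u$ any term or subterm occurring in $\theta$, \emph{displayed}.

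Let $N$ be the set of arguments of the atomic formulas in $\Delta$, and let $X$ be the set of compound displayed terms. Let $U$ be the least closed set containing $N$, the displayed terms, and $\num n$. Let $y_1,\dots,y_m$ list, in order of non-decreasing length, the displayed terms $u\sigma$ for which $u$ begins with a Skolem symbol. The numbers $|N|$, $|X|$ and $m$ are bounded independently of $n$.

For $0\leq i\leq m$, let $U_i$ consist of the terms of $U$ that are built, by the original function symbols, from atoms other than $y_{i+1},\dots,y_m$. Let $U_{-1}$ be the set of subterms of $\num n$. These are closed sets, and
\[
U_{-1}\subseteq U_0\subseteq\dots\subseteq U_m=U\;.
\]
For $i\geq1$, the arguments of $y_i$ are displayed and shorter than $y_i$, so they belong to $U_{i-1}$.

Starting with $(N,X)$ on $U_m$, apply Proposition~\ref{extension} $m+1$ times to obtain demands on $U_{m-1},\dots,U_{-1}$. The last one has size $K$, for a number $K$ that can be fixed from $T$, $\varphi$ and $k$ alone.

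Now assume $n\geq3K+3$. Suppose $\varphi(d+K)$ fails for some element $d$ of a polynomial model of $T$, and let $\M$ be a Skolem expansion of that model. Lemma~\ref{numerals} gives a valuation on $U_{-1}$ that meets its demand and has $v(\num n)=d+K$. Extend it successively to $U_0,\dots,U_m$, choosing the values of new atoms as follows. Constants of the original language get their true values. If $y_i$ is $g(t_1,\dots,t_l)$, it gets the value $g^{\M}(v(t_1),\dots,v(t_l))$, which is known when we pass from $U_{i-1}$ to $U_i$. All other atoms get $0$. The final valuation $v$ meets $(N,X)$.

Declare an atomic formula $R(u_1,\dots,u_l)$ of $\Delta$ true if $R$ holds of $v(u_1),\dots,v(u_l)$ in $\M$. We show that this makes every member of $\Delta$ true.

Consider a member $\theta\sigma$ of the first kind. By induction on the terms $u$ of $\theta$, the element $v(u\sigma)$ is the true value of $u$ under the assignment $z\mapsto v(z\sigma)$. This uses the absence of errors on $X$ and the choice of the $v(y_i)$. The members of $\Theta$ hold under all assignments, and $\psi$ holds under all assignments that send $x$ to $d+K$. So $\theta\sigma$ is true.

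Formulas $t=t$ are true. Consider $s=t\rightarrow(B[s/x]\rightarrow B[t/x])$, and suppose $v(s)=v(t)$. As $s,t\in N$, they are related by the congruence in condition 2 for $(N,X)$. No Skolem symbol has $x$ in its scope. So, by induction on terms, that congruence relates $u[s/x]$ and $u[t/x]$ for each argument $u$ of $B$. These terms then have equal values, and the formula is true.

This contradicts the unsatisfiability of $\Delta$.
\end{proof}

The theorem would be false in positive characteristic. The following example is a form of Yukami's trick \cite{Yukami}. It also shows the identity schema reading a numeral from end to end in a bounded number of lines.

\begin{pro}[Characteristic two]
Let $T$ be the finitely axiomatized theory of fields of characteristic $2$. There is a $k$ such that $T\vdash_k\num n\cdot\num n=\num n$ for all $n$, although $x\cdot x=x$ fails in some models of $T$.
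\end{pro}

\begin{proof}
Let $n=a+2m$ with $a\in\{1,2\}$. Let $t_0(x)$ be $x$, let $t_{i+1}(x)$ be $s(s(t_i(x)))$, and let $d_i(x)$ be $t_i(x)+\num a$. Let $G(x,z)$ be $(\dots(z+d_0(x))+\dots)+d_{m-1}(x)$. Then $G(x,z)+d_m(x)$ and $G(t_1(x),z+d_0(x))$ are the same term. The equations $t_1(\num a)=\num a$ and $0+d_0(\num a)=0$ have fixed proofs. Two uses of \textbf{E2} now give $G(\num a,0)+d_m(\num a)=G(\num a,0)$. Cancelling gives $\num n+\num a=0$. So $\num n=\num a$, and then $\num n\cdot\num n=\num n$, in a number of lines independent of $n$.
\end{proof}

\section{The Case Of Arithmetic}

Recall that $\PA^-$ is the theory of the non-negative parts of discretely ordered commutative rings. Its models are polynomial structures. In this section the function symbols are among $0,1,S,+,\cdot$, and any relation symbols may be present.

\begin{theor}[Kreisel's conjecture for tame arithmetics]\label{arithmetic}
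Let $T$ be a tame theory that proves the axioms of $\PA^-$.
\begin{enumerate}
\item If $T\vdash_k\varphi(\num n)$ for infinitely many $n$, then $T\vdash\forall x\,\varphi(x+\num K)$ for some $K$.
\item If $T\vdash_k\varphi(\num n)$ for all $n$, then $T\vdash\forall x\,\varphi(x)$.
\end{enumerate}
\end{theor}

\begin{proof}
Item 1 follows from Theorem~\ref{main} and the completeness theorem. For item 2, every element of a model of $\PA^-$ is either one of $0,\dots,K-1$ or of the form $d+K$.
\end{proof}

This covers every finite axiomatization of $\mathsf{I}\Sigma_m$, for $m\geq1$. It also covers an axiomatization of full Peano arithmetic. Let $\PA_I^e$ have Robinson's axioms, the unrestricted identity schema, and induction for all formulas whose terms have depth at most $e$. Every formula is logically equivalent to one whose terms have depth at most $1$. So for $e\geq1$ this system has the same theorems as $\PA$, and it is tame.

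\begin{coro}
Kreisel's conjecture holds for $\PA_I^e$ for every $e\geq1$. Hence a counterexample for $\PA_I$, if there is one, must use induction formulas containing terms of unbounded depth.
\end{coro}

With unrestricted induction, the equations $\num m+\num n=\num{m+n}$ have proofs of bounded length \cite{Richardson}. They have no such proofs in a consistent theory covered by Theorem~\ref{arithmetic}. If they did, item 1 applied to $\exists y(x=y+y)$ would make all sufficiently large numbers even.

\section{The Case Of Real Closed Fields}

We use the language $0,1,+,-,\cdot,\leq$. Let $\RCF$ consist of the axioms for ordered fields, the axiom that non-negative elements are squares, and for each odd $d$ the sentence
\[
\forall a_0\dots\forall a_{d-1}\exists x\,(x^d+a_{d-1}x^{d-1}+\dots+a_0=0)\;.
\]

\begin{theor}[Kraj\'{\i}\v{c}ek's problem, positive answer]\label{rcf}
For every $\varphi$ and $k$ there is an $n_0$ such that, if $\RCF\vdash_k\varphi(\num n)$ for a single $n\geq n_0$, then $\RCF\vdash\forall x\,\varphi(x)$.
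\end{theor}

\begin{proof}
$\RCF$ is tame and its models are polynomial structures. In a field every element has the form $d+K$. Apply Theorem~\ref{main}.
\end{proof}

In particular, the number of lines needed to prove $\num n\neq0$ tends to infinity with $n$. The same proof works if we use one intermediate value axiom for each degree, or add the axioms saying that $-1$ is not a sum of squares.

The \emph{completeness schema} says that every non-empty definable set with a lower bound has a greatest lower bound. (The form with upper bounds yields this one in a bounded number of lines.) Theorem~\ref{rcf} remains true if we add the instances of this schema with terms of bounded depth. Let $\RCF^+$ be $\RCF$ with all instances. We show that generalization fails here, so the depth bound in Definition~\ref{tame} cannot be dropped. Reaching a counterexample through the addition and multiplication tables is an established plan; compare \cite{Yukami,BZ,Hrubes07}.

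Write $\tau_m(x)$ for $s(\dots s(x)\dots)$, with $m$ occurrences of $s$.

\begin{lemma}\label{invariant}
Let $m,n\geq1$. In $\RCF^+$, from $\forall y\,(\tau_m(y)=y+\num m)$ one can derive
\[
\forall x\forall y\,\bigl(\num m\cdot\tau_n(x)-\tau_{mn}(y)=\num m\cdot x-y\bigr)
\]
in a number of lines independent of $m$ and $n$.
\end{lemma}

\begin{proof}
Let $w$ be a variable, and define the following terms.
\begin{align*}
p_i(x,y)&:=(\num m\cdot\tau_i(x)-\tau_{mi}(y))-w\;, & \kappa(u,z)&:=z+(u\cdot u)\cdot(1+z\cdot z)\;,\\
L_0(x,y,z)&:=z\;, & L_{i+1}(x,y,z)&:=\kappa(p_i(x,y),L_i(x,y,z))\;.
\end{align*}
The terms $p_i(s(x),\tau_m(y))$ and $p_{i+1}(x,y)$ are identical. By induction on $n$, so are
\begin{equation}\label{shift}
L_n\bigl(s(x),\tau_m(y),\kappa(p_0(x,y),z)\bigr)\quad\text{and}\quad\kappa\bigl(p_n(x,y),L_n(x,y,z)\bigr)\;.
\end{equation}
Also $\tau_n(s(x))$ is $s(\tau_n(x))$, and $\tau_{mn}(\tau_m(y))$ is $\tau_m(\tau_{mn}(y))$.

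We now argue in $\RCF^+$. By the last two identities and the hypothesis, $p_0$ and $p_n$ keep their values when $(x,y)$ is replaced by $(x+1,y+\num m)$. Fix $x_0$ and $y_0$. Let $w=\num m\cdot x_0-y_0$ and $u=p_n(x_0,y_0)$. We must show $u=0$.

Let $V$ be the set of pairs $(x,y)$ with $p_0(x,y)=0$ and $p_n(x,y)=u$. It contains $(x_0,y_0)$, and is closed under adding and subtracting $(1,\num m)$. Since $\kappa(0,0)=0$, (\ref{shift}) gives
\[
L_n(x+1,y+\num m,0)=\kappa(u,L_n(x,y,0))\qquad\text{for }(x,y)\in V\;.
\]
Let $\Lambda$ be the non-empty definable set $\{L_n(x,y,0):(x,y)\in V\}$. Each $\lambda\in\Lambda$ equals $\kappa(u,\lambda')$ for some $\lambda'\in\Lambda$. If $u\neq0$, it follows that $\lambda\geq-1/(4u^2)$ and $\lambda'\leq\lambda-u^2$. Then $\Lambda$ is bounded below but has no greatest lower bound, contradicting the completeness schema. So $u=0$.

This is a single first-order argument about unspecified functions $\tau_m,\tau_n,\tau_{mn},L_n$ and an unspecified element $\num m$. Besides $\RCF$ and the hypothesis, it uses the three term identities, the equality axioms for these functions, and one instance of completeness. When the actual terms are substituted, the identities become instances of \textbf{E1}, and the equality axioms follow from \textbf{E2} in a fixed number of lines.
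\end{proof}

\begin{theor}[Kraj\'{\i}\v{c}ek's problem, negative answer]
There is a $k$ such that $\RCF^+\vdash_k0\leq\num n$ for all $n$, although $\forall x\,(0\leq x)$ is refutable.
\end{theor}

\begin{proof}
For $m=1$ the hypothesis of Lemma~\ref{invariant} has a fixed proof. Put $x=1$ in the conclusion. Since $\tau_n(1)$ is $s(\num n)$, we get proofs of bounded length of $\forall y\,(\tau_n(y)=y+\num n)$. Putting $y=\num m$ gives $\num{m+n}=\num m+\num n$.

The hypothesis of the lemma is now available for every $m$. Putting $x=y=1$ in its conclusion gives $\num m\cdot\num n=\num{mn}$, again in a bounded number of lines. By Lagrange's theorem, each $n\geq1$ is a sum of at most four positive squares. The corresponding equation between numerals thus has a proof of bounded length, and $0\leq\num n$ follows from it.
\end{proof}

\section{Future Work}

The main open case is $\PA_I$. Theorem~\ref{arithmetic} shows that the identity schema cannot produce a counterexample there unless induction is applied to deep terms. Our valuations are defined on finitely many terms, whereas such an induction axiom concerns the values of a deep term at all arguments. By \cite{Hrubes07}, an extension of the method would have to use the absence of subtraction, which played no part in our proof.

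A second question concerns the function symbols. Lemma~\ref{preservation} depends on the fact that polynomial identities survive substitution. We do not know whether Theorem~\ref{arithmetic} holds for finitely axiomatized theories with arbitrary further function symbols, nor whether Theorem~\ref{rcf} holds with a symbol for inverses.

\end{document}
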